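\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Large deviations for functions of stationary max-stable random fields on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

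\begin{abstract}
Integrals of functions of max-stable random fields serve as models for the losses caused by natural disasters. Central limit theorems are available for them, but risk assessment depends on their tails. We describe these tails for every stationary, sample-continuous max-stable field and every non-decreasing function vanishing near zero, assuming only that the asymptotic variance is finite. At all scales between the standard deviation and the volume, the upper tail is that of a Gaussian variable plus an independent, explicit compound Poisson variable, and the lower tail is Gaussian. For the Brown-Resnick field with a power variogram and the Smith field, and for functions which are bounded or grow logarithmically, we then obtain logarithmic asymptotics with exact constants. They locate the threshold at which the normal approximation breaks down and a single storm starts to carry the loss, and they extend to losses of the order of the volume and beyond. As an application, we determine the Value-at-Risk at confidence levels tending to one.
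\end{abstract}

\section{Introduction}

A max-stable random field $Z$ is the pointwise maximum of a Poisson family of random functions, often called storms \citep{deHaan,Smith}. If $F$ converts the intensity of a hazard into a cost, the integral of $F(Z)$ over a region is the total loss on that region. \citet{KDR}, building on the lattice result of \citet{DE}, proved a central limit theorem (CLT) for this loss under a mixing condition, and checked the condition for the Brown-Resnick and Smith fields. Their main motivation was the behaviour of risk measures such as the Value-at-Risk on large regions \citep{Koch17,Koch19}. The CLT settles this at a fixed confidence level. It does not say how far into the tail the normal approximation can be trusted, nor what replaces it afterwards. These are the relevant questions when capital is set aside against rare losses.

For independent summands without exponential moments, the answers go back to \citet{Nagaev}: Gaussian behaviour gives way to one big jump \citep[see also][]{BKLP}. For sequences with stretched exponential mixing rates, \citet{MPR} obtain moderate deviations in the Gaussian zone, and upper bounds with unspecified constants beyond it. Big jump asymptotics for dependent sequences are given by \citet{MW} and \citet{MR}, where they come from heavy marginal tails. In our problem, $F$ may be bounded, and large losses come from the spatial extent of the storms. The closest spatial result is due to \citet{Heinrich}, who proves Cram\'er-type theorems for the volume of a Boolean model when the grain volume has an exponential moment. Concentration inequalities for that model are in \citet{GL}, and Gaussian moderate deviations for stabilizing Poisson functionals in \citet{ERS}. The excursion sets of a max-stable field are Poisson unions of sets, but we will see that the exponential moment is infinite for every planar Brown-Resnick field with variogram exponent $\alpha<2$. Expected infima and persistence probabilities of Brown-Resnick processes have recently been studied by \citet{DHN}. We are not aware of a result describing the tail of the integrated loss across the different regimes.

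Here we give such a description for non-decreasing functions $F$ which vanish near zero, as is the case when there is a deductible or a damage threshold. Theorem \ref{Th_General} reduces the upper tail of the loss to that of an explicit real infinitely divisible variable. It requires no mixing rate and no regularity of tails, only a finite asymptotic variance. Theorem \ref{Th_BR} treats the Brown-Resnick field with variogram $\eta\|\x\|^\alpha$ when $F(z)$ grows like $(\log z)^p$, $p\ge0$. If $\beta=\alpha/(d+p\alpha)<1$, the loss on a region of volume $v$ exceeds its mean by $s$ with probability
$$
\exp\left(-(1+o(1))\min_{0\le w\le s}\left\{\frac{(s-w)^2}{2\sigma^2v}+\kappa w^\beta\right\}\right),
$$
from the scale of the CLT up to the scale at which a storm is as wide as the region. We also find the asymptotics at and beyond the latter scale. The constant $\kappa$ solves a variational problem. We compute it in closed form for the area of planar excursion sets and for the insurance model of \citet{KDR}.

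Section \ref{Sec_Notation} collects the background material. Section \ref{Sec_Main} states the general theorem and then the results for the Brown-Resnick and Smith fields. Section \ref{Sec_Risk} draws the consequences for risk assessment, and Section \ref{Sec_Conclusion} concludes. Points of $\R^d$ are written in bold. The proofs are gathered in the Appendix.

\section{Notation and background}\label{Sec_Notation}

We write $\lambda$ for the Lebesgue measure, $\dd\x$ for $\lambda(\dd\x)$, $B(r)$ for the closed ball with centre $\zero$ and radius $r$, and $\vee$ and $\wedge$ for the maximum and the minimum. The notation $a_n\ll b_n$ means $a_n/b_n\to0$. A Van Hove sequence is a sequence of bounded measurable sets $V_n\uparrow\R^d$ such that $\lambda(\partial V_n+B(r))\ll\lambda(V_n)$ for all $r>0$.

\subsection{Brief reminder about large deviations}

Finite measures $\rho_n$ on a Polish space satisfy the large deviation principle (LDP) with speed $a_n\to\infty$ and rate $\cE$ if $\cE$ has compact sublevel sets and
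$$
\liminf_{n} a_n^{-1}\log\rho_n(O)\ge-\inf_O\cE,\qquad \limsup_{n} a_n^{-1}\log\rho_n(A)\le-\inf_A\cE
$$
for all open $O$ and closed $A$. Products of such measures satisfy the LDP with the sum of the rates. We need two classical results.

First, if real variables $X_n$ satisfy $a_n^{-1}\log\E[e^{a_n\theta X_n}]\to\sigma^2\theta^2/2$ for all $\theta\in\R$, with $\sigma^2>0$, then their laws satisfy the LDP with rate $x^2/(2\sigma^2)$. This is a case of the G\"artner-Ellis theorem \citep[Theorem 2.3.6]{DZ}. Second, if $W$ is a centred Gaussian element of a separable Banach space, with Cameron-Martin space $\mathbb H$, then the laws of $a_n^{-1/2}W$ satisfy the LDP with rate $\|f\|_{\mathbb H}^2/2$ on $\mathbb H$ and $\infty$ elsewhere. This is Schilder's theorem in its general form \citep[Section 3.4]{DS}.

\subsection{Brief reminder about max-stable random fields}

Throughout, $\{Z(\x)\}_{\x\in\R^d}$ is a stationary and sample-continuous max-stable random field which is simple, i.e., $\Prob(Z(\x)\le z)=e^{-1/z}$ for $z>0$. By \citet{deHaan} and \citet{GHV} \citep[see also][]{DE}, we may assume that
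$$
Z(\x)=\bigvee_{\phi\in\Pi}\phi(\x),\qquad\x\in\R^d,
$$
where $\Pi$ is a Poisson process of non-zero continuous functions $\phi:\R^d\to[0,\infty)$, the \emph{storms}. Its intensity is the exponent measure $\mu(A)=\int_0^\infty\Prob(uY\in A)u^{-2}\dd u$, where $Y$ is a spectral random field of $Z$. The measure $\mu$ is determined by the law of $Z$, and is therefore invariant under translations. It satisfies
\begin{equation}\label{Eq_Homogeneity}
\int\Phi(t\phi)\,\mu(\dd\phi)=t\int\Phi(\phi)\,\mu(\dd\phi),\qquad t>0,\ \Phi\ge0,
\end{equation}
and $\mu(\phi(\zero)\ge u)=1/u$. Moreover, $\mu(\sup_V\phi\ge u)<\infty$ for all bounded $V$ and $u>0$.

Let $\gamma(\x)=\eta\|\x\|^\alpha$, with $\eta>0$ and $\alpha\in(0,2]$. Let $W$ be the continuous centred Gaussian field with $W(\zero)=0$ and $\mathrm{Var}(W(\x)-W(\y))=\gamma(\x-\y)$. The choice $Y=\exp(W-\gamma/2)$ gives the \emph{Brown-Resnick random field} with variogram $\gamma$, which is stationary and sample-continuous \citep{KSH}. We denote by $\mathbb H$ the reproducing kernel Hilbert space of $W$. The \emph{Smith random field} with covariance matrix $\Sigma$ is obtained in the same way from the variogram $\x'\Sigma^{-1}\x$.

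\section{Large deviations for functions of stationary max-stable random fields}\label{Sec_Main}

\begin{definition}[Cost function]
A cost function is a non-decreasing function $F:[0,\infty)\to[0,\infty)$ such that $u_0=\inf\{z:F(z)>0\}$ belongs to $(0,\infty)$ and $\E[F(Z(\zero))^2]<\infty$.
\end{definition}

For a cost function $F$ and a bounded measurable set $V$, we put $m=\E[F(Z(\zero))]$ and
$$
S(V)=\int_V\big(F(Z(\x))-m\big)\,\dd\x,\qquad\sigma^2=\int_{\R^d}\mathrm{Cov}\big(F(Z(\zero)),F(Z(\x))\big)\,\dd\x.
$$
These covariances are non-negative, so $\sigma^2$ is well defined, possibly infinite.

A storm adds to the loss only where it exceeds the other storms. We therefore measure it by means of the function
$$
G(z)=\E[F(z\vee Z(\zero))]-m,\qquad z\ge0.
$$

\begin{definition}[Size of a storm]
For measurable $\phi\ge0$ and $V\subset\R^d$, let
$$
\ell_V(\phi)=\int_VG(\phi(\x))\,\dd\x.
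$$
The size of $\phi$ is $\ell(\phi)=\ell_{\R^d}(\phi)$.
\end{definition}

Thus $\ell_V(\phi)$ is the expected increase of the loss on $V$ when $\phi$ is added to $\Pi$. Given $k>0$, we call a storm \emph{large} if $\ell(\phi)>k$ and \emph{small} otherwise. Let $\Pi_k^+$ be the process of large storms, $Z_k^+$ their pointwise maximum (zero if there are none), and
$$
T_k(V)=\sum_{\phi\in\Pi_k^+}\ell_V(\phi).
$$
This is a compound Poisson variable. Finally, let $\rho(\dd\phi)=F(\phi(\zero))\,\mu(\dd\phi)$. This finite measure describes a storm as seen from a point where it causes damage.

\subsection{Deviations in the general case}

\begin{theorem}\label{Th_General}
Let $Z$ be a simple, stationary and sample-continuous max-stable random field on $\R^d$, and let $F$ be a cost function with $\sigma^2<\infty$. Then $\sigma^2>0$. Let $(V_n)$ be a Van Hove sequence, $v_n=\lambda(V_n)$, and
$$
v_n^{1/2}\ll s_n\ll v_n,\qquad k_n=v_n/s_n.
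$$
Let $N_n$ be a centred Gaussian variable with variance $\sigma^2v_n$, independent of $\Pi$. Let $V_n'$ be any measurable sets such that $V_n'+B(r_n)\subset V_n$ for some $r_n\gg s_n^{1/d}$.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1)$ and all large $n$,
\begin{align*}
\Prob(S(V_n)>s_n)&\le(1+\eps)\,\Prob\big(N_n+T_{k_n}(V_n)>(1-\eps)s_n\big),\\
\Prob(S(V_n)>s_n)&\ge(1-\eps)\,\Prob\big(N_n+T_{k_n}(V_n')>(1+\eps)s_n\big).
\end{align*}
\item[(ii)] We have $-\log\Prob(S(V_n)<-s_n)\sim s_n^2/(2\sigma^2v_n)$.
\item[(iii)] There is a constant $C$ such that, for all bounded measurable $V$ and all $k,s>0$,
$$
\Prob\big(|S(V)-\ell_V(Z_k^+)|>s\ \big|\ \Pi_k^+\big)\le2\exp\left(-\frac sk+\frac{C\lambda(V)}{k^2}\right).
$$
\end{enumerate}
\end{theorem}

If the $V_n$ are dilations of a convex body with $\zero$ in its interior, one can take $V_n'=(1-\eps)V_n$. Point (i) compares the probabilities themselves, whatever the tail of the storm sizes. Point (iii) takes over when the deviation is of the order of the volume or larger.

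The proof has four parts. The first one bounds the Laplace transform of the contribution of the small storms and yields (iii). The second one shows that this contribution has Gaussian moderate deviations, by an interpolation which makes distinct cubes independent. The third one shows that the large storms merely shift it by $\ell_{V_n}(Z_{k_n}^+)$, which is at most $T_{k_n}(V_n)$. The last one shows that overlaps between large storms can be neglected, using a random transformation which preserves the law of $\Pi$.

A first consequence is a range of validity for the normal approximation.

\begin{corollary}\label{Cor_Gaussian}
In the setting of Theorem \ref{Th_General}, assume that, for some $\kappa>0$ and $\beta\in(0,1]$,
\begin{equation}\label{Eq_Tail}
\limsup_{w\to\infty}w^{-\beta}\log\rho(\ell>w)\le-\kappa.
\end{equation}
If $s_n\ll v_n^{1/(2-\beta)}$, then $-\log\Prob(S(V_n)>s_n)\sim s_n^2/(2\sigma^2v_n)$.
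\end{corollary}

\subsection{Deviations in the case of the Brown-Resnick and Smith random fields}

Let $Z$ be the Brown-Resnick field with variogram $\gamma(\x)=\eta\|\x\|^\alpha$. We assume that
\begin{equation}\label{Eq_Growth}
G(z)\sim c\,(\log z)^p\quad\mbox{as }z\to\infty,\qquad\mbox{for some }c>0,\ p\ge0.
\end{equation}
For $p>0$, this means that $F(z)\sim c(\log z)^p$. For $p=0$, it means that $F$ is bounded, and then $c=\sup F-m$. For a measurable set $D$ and a function $\psi$, we put
$$
\Psi_D(\psi)=c\int_{D\cap\{\psi\ge0\}}\psi(\x)^p\,\dd\x,
$$
with the convention $0^0=1$. The next definition describes the possible shapes of the logarithm of a very large storm.

\begin{definition}[Profile]
A profile is a triple $(\z,h,f)\in\R^d\times[0,\infty)\times\mathbb H$. We denote it by the function which it defines,
\begin{equation}\label{Eq_Profile}
\psi(\x)=h+f(\x-\z)-\gamma(\x-\z)/2.
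\end{equation}
Its centre is $\z$ and its energy is $\cE(\psi)=h+\|f\|_{\mathbb H}^2/2$.
\end{definition}

Let $V$ be a compact convex set with $\zero$ in its interior. We introduce
$$
\beta=\frac{\alpha}{d+p\alpha},\qquad\kappa=\inf\{\cE(\psi):\Psi_{\R^d}(\psi)\ge1\},
$$
$$
J_V(a)=\inf\left\{\sum_{i=1}^j\cE(\psi_i):\Psi_V(\psi_1\vee\dots\vee\psi_j)\ge a\right\},
$$
where the last infimum runs over all finite families of profiles with centres in $V$.

\begin{theorem}\label{Th_BR}
Let $Z$ be the Brown-Resnick random field with variogram $\eta\|\x\|^\alpha$, and let $F$ be a cost function satisfying \eqref{Eq_Growth}. Then $\sigma^2$ and $\kappa$ belong to $(0,\infty)$. Put $v_R=\lambda(RV)$ and let $s=s_R\gg R^{d/2}$. The following holds as $R\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta<1$ and $s\ll R^{d+p\alpha}$, then
$$
-\log\Prob(S(RV)>s)\sim I_R(s)=\min_{0\le w\le s}\left\{\frac{(s-w)^2}{2\sigma^2v_R}+\kappa w^\beta\right\}.
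$$
If moreover $s\gg R^{d/(2-\beta)}$ then, for each $\eps\in(0,1)$, the conditional probability given $S(RV)>s$ that some storm satisfies $\ell_{RV}(\phi)>(1-\eps)s$ tends to one.
\item[(ii)] If $\beta<1$ and $s=aR^{d+p\alpha}$, where $a>0$ is fixed and $a<c\lambda(V)$ when $p=0$, then
$$
-\log\Prob(S(RV)>s)\sim J_V(a)R^\alpha,\qquad\kappa a^\beta\le J_V(a)<\infty.
$$
\item[(iii)] If $p>0$ and $s\gg R^{d+p\alpha}$, then $-\log\Prob(S(RV)>s)\sim(s/(cv_R))^{1/p}$.
\item[(iv)] If $\beta\ge1$ and $s\ll R^d$, then $-\log\Prob(S(RV)>s)\sim s^2/(2\sigma^2v_R)$.
\end{enumerate}
\end{theorem}

When $p=0$, we have $S(RV)\le cv_R$. Hence, for $\beta<1$, points (i) to (iii) cover every scale above that of the CLT. In dimension $d\ge2$, the condition $\beta<1$ fails only if $d=\alpha=2$ and $p=0$.

\begin{remark}\label{Rk_Threshold}
The function $I_R$ has the form found by \citet{Nagaev} for independent summands. Its minimum is attained at $w=0$ if and only if $s^{2-\beta}u^{1-\beta}(2-u)\le2\kappa\sigma^2v_R$ for all $u\in[0,1]$, that is, if and only if
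$$
s\le s_R^*=(2-\beta)\left[(2-2\beta)^{\beta-1}\kappa\sigma^2v_R\right]^{1/(2-\beta)}.
$$
So the normal approximation is correct on the logarithmic scale exactly when $\limsup s/s_R^*\le1$. In particular, the range in Corollary \ref{Cor_Gaussian} is of optimal order for $\beta<1$. At $s=s_R^*$, the optimal ratio $w/s$ jumps from $0$ to $(2-2\beta)/(2-\beta)$.
\end{remark}

We now evaluate the constants. For a compactly supported probability measure $\nu$ and a non-empty compact set $A$, let
$$
\cM(\nu)=\iint\gamma(\x-\y)\,\nu(\dd\x)\nu(\dd\y),\qquad M(A)=\max\{\cM(\nu):\nu(A)=1\}.
$$

\begin{proposition}\label{Prop_Constants}
\begin{enumerate}
\item[(i)] If $p=0$, then, with infima over non-empty compact sets,
\begin{align*}
\kappa&=\tfrac14\inf\{M(A):c\lambda(A)\ge1\},\\
J_V(a)&=\tfrac14\inf\Big\{\sum_{i=1}^jM(A_i):j\ge1,\ A_i\subset V,\ c\lambda(A_1\cup\dots\cup A_j)\ge a\Big\}.
\end{align*}
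\item[(ii)] If $p=0$ and $d=2$, then
$$
\kappa=\frac{\eta\,\Gamma(1+\alpha)}{4\,\Gamma(1+\alpha/2)^2}\,(c\pi)^{-\alpha/2},
$$
and $J_V(a)=\kappa a^{\alpha/2}$ whenever $V$ contains a disc of area $a/c$.
\item[(iii)] If $p=1$, then, with $\mathbf U_1,\mathbf U_2$ independent and uniform on $B(1)$,
$$
\kappa=(d+\alpha)\big[\alpha c\,\lambda(B(1))\big]^{-\beta}\left[\frac{\eta\,\E\|\mathbf U_1-\mathbf U_2\|^\alpha}{4d}\right]^{1-\beta}.
$$
\end{enumerate}
\end{proposition}

The duality behind (i) is of the kind used by \citet{AMS} for high minima of Gaussian fields. The quantity $M(A)$ was studied by \citet{Bjorck}. Minimizing it at given volume is one of the shape problems for Riesz capacities discussed by \citet{CL}. We need only the planar case, of which we include a proof for completeness.

\begin{remark}
A volume-preserving linear change of coordinates turns the Smith field with covariance matrix $\Sigma$ into the Brown-Resnick field with $\alpha=2$ and $\eta=(\det\Sigma)^{-1/d}$. Theorem \ref{Th_BR} and Proposition \ref{Prop_Constants} thus hold for the Smith field with these values, $V$ being replaced with its image in the statements about $J_V$.
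\end{remark}

\section{Application to risk assessment}\label{Sec_Risk}

Let $\mathrm{VaR}_R(t)$ be the quantile of order $1-e^{-t}$ of $S(RV)$. It is the capital needed, on top of the expected loss, to bring the probability of ruin down to $e^{-t}$. For large $t$, the normal approximation gives the value $\sigma(2v_Rt)^{1/2}$.

\begin{corollary}\label{Cor_VaR}
In the setting of Theorem \ref{Th_BR}, let $\beta<1$ and $1\ll t=t_R\ll R^\alpha$. Then
$$
\mathrm{VaR}_R(t)\sim\max_{0\le u\le t}\left\{\sigma\big(2v_R(t-u)\big)^{1/2}+(u/\kappa)^{1/\beta}\right\}.
$$
This is equivalent to $\sigma(2v_Rt)^{1/2}$ if and only if $\limsup t/t_R^*\le1$, where $t_R^*=(s_R^*)^2/(2\sigma^2v_R)$ is proportional to $v_R^{\beta/(2-\beta)}$.
\end{corollary}

For $t_R^*\ll t\ll R^\alpha$, the required capital is asymptotically $(t/\kappa)^{1/\beta}$. It depends neither on $\sigma^2$ nor on the region, and its ratio to the Gaussian value tends to infinity.

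Consider the insurer of \citet[Section 4]{KDR}. There $d=2$, the costs have Gumbel margins and each policy has a deductible, so that $F(z)=\log(z/u)\Ind_{\{z>u\}}$. Hence $p=c=1$ and $\beta=\alpha/(2+\alpha)$. The loss per surface unit, $L_R=m+S(RV)/v_R$, satisfies
$$
-\log\Prob(L_R>m+a)\sim\kappa\,(av_R)^{\alpha/(2+\alpha)},\qquad a>0,
$$
whereas the normal approximation predicts an exponent proportional to $v_R$. The constant $\kappa$ does not depend on the deductible, and it equals $(\eta/\pi)^{1/2}$ for the Smith field. The threshold $t_R^*$ is of order $v_R^{\alpha/(4+\alpha)}$, which is only $v_R^{1/5}$ when $\alpha=1$.

As a second example, take $F(z)=\Ind_{\{z>u\}}$, so that $L_R$ is the proportion of the region where the hazard exceeds $u$. If $V$ is the unit disc and $\alpha<2$, then, on the whole range $0<a<e^{-1/u}$,
$$
-\log\Prob(L_R>m+a)\sim\frac{\eta\,\Gamma(1+\alpha)}{4\,\Gamma(1+\alpha/2)^2}\,\big(ae^{1/u}\big)^{\alpha/2}R^\alpha.
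$$
The protection that a wide portfolio offers against large losses is thus governed by the variogram at the diameter of the region, and not by its area.

\section{Conclusion}\label{Sec_Conclusion}

Assuming only a finite asymptotic variance, we have reduced the upper tail of the integrated cost of a stationary max-stable field to that of a Gaussian variable plus a Poisson sum of storm sizes. For the Brown-Resnick and Smith fields, this gives the exact range of validity of the normal approximation on the logarithmic scale, and the decay of the tail beyond that range. We have not treated non-monotone functions, lower deviations of the order of the volume, or upper deviations between $R^d$ and $R^{d+p\alpha}$ when $\beta\ge1$. It would also be interesting to find the subexponential factors in Theorem \ref{Th_BR} and to identify the regions for which the optimum in $J_V$ uses several storms.

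\appendix
\section{Appendix: Proofs}

\subsection{For Theorem \ref{Th_General}}

We write $\Lambda_X(t)=\log\E[e^{t(X-\E X)}]$. For a function $H$ of a point configuration $\omega$, let $D_\phi H(\omega)=H(\omega+\delta_\phi)-H(\omega)$. The first inequality below is of a known type \citep{Wu}. The second one is a counterpart for Laplace transforms of the inequality used by \citet{Newman} to decouple blocks. Both are proved by interpolation, in the spirit of \citet{HPS}.

\begin{lemma}\label{Lem_Poisson}
Let $H_1,\dots,H_J$ be functions of a Poisson process with finite intensity measure $\nu$. Assume that $|D_\phi H_j|\le\Delta_j(\phi)$, where the $\Delta_j$ are deterministic and bounded. Put $H=\sum_jH_j$ and $\Delta=\sum_j\Delta_j$. Then, for all $t\in\R$,
\begin{gather}
0\le\Lambda_H(t)\le\frac{t^2}2\int\Delta^2e^{|t|\Delta}\,\dd\nu,\label{Eq_Bennett}\\
\Big|\Lambda_H(t)-\sum_j\Lambda_{H_j}(t)\Big|\le\frac{t^2}2\sum_{i\ne j}\int\Delta_i\Delta_je^{|t|\Delta}\,\dd\nu.\label{Eq_Decoupling}
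\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi_u,\Pi_u^1,\dots,\Pi_u^J$ denote independent Poisson processes with intensity $u\nu$. If $\Phi$ grows at most exponentially in the number of points, term by term differentiation of the Poisson series gives
$$
\frac{\dd}{\dd u}\E[\Phi(\Pi_u)]=\int\E[D_\phi\Phi(\Pi_u)]\,\nu(\dd\phi).
$$

Let $M_u(\omega)=\E[H(\omega+\Pi^1_{1-u})]$ and $f(u)=\E[\exp(tM_u(\Pi_u))]$. Then $\Lambda_H(t)=\log(f(1)/f(0))$, $|D_\phi M_u|\le\Delta(\phi)$, and
$$
f'(u)=\E\left[e^{tM_u}\int\big(e^{tD_\phi M_u}-1-tD_\phi M_u\big)\,\nu(\dd\phi)\right].
$$
Since $0\le e^x-1-x\le x^2e^{|x|}/2$, integrating $f'/f$ gives \eqref{Eq_Bennett}.

Now let $X_u=\sum_jH_j(\Pi_u+\Pi^j_{1-u})$ and $f(u)=\E[e^{tX_u}]$. The left-hand side of \eqref{Eq_Decoupling} is $|\log(f(1)/f(0))|$. With $e_j=\exp(tD_\phi H_j(\Pi_u+\Pi^j_{1-u}))-1$, we have
$$
f'(u)=\E\left[e^{tX_u}\int\Big(\prod_j(1+e_j)-1-\sum_je_j\Big)\,\nu(\dd\phi)\right].
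$$
The absolute value of the inner integrand is at most
$$
\sum_{i<j}|e_ie_j|\prod_{l\ne i,j}(1+|e_l|)\le t^2e^{|t|\Delta}\sum_{i<j}\Delta_i\Delta_j.
$$
Integrating $f'/f$ gives \eqref{Eq_Decoupling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_General}]
\textbf{Part 1: Basic estimates and proof of (iii)}

\medskip
Let $b_V(\phi)=\int_VF(\phi(\x))\,\dd\x$, $b=b_{\R^d}$ and $q=e^{-1/u_0}$. We have $G(z)=\E[(F(z)-F(Z(\zero)))_+]$, and $F(Z(\zero))=0$ with probability $q$. Hence $qF\le G\le F$ and $qb_V\le\ell_V\le b_V$. The total mass of $\rho$ is at most $m/q$. By stationarity, for every translation-invariant $\Phi\ge0$,
\begin{equation}\label{Eq_Campbell}
\int b_V\,\Phi\,\dd\mu=\lambda(V)\int\Phi\,\dd\rho.
\end{equation}

For $t,t'>0$, the sets $A=\{\phi:F(\phi(\zero))>t\}$ and $A'=\{\phi:F(\phi(\x))>t'\}$ have $\mu$-measure at most $1/u_0$. The covariance of the indicators of $\{F(Z(\zero))>t\}$ and $\{F(Z(\x))>t'\}$ equals $e^{-\mu(A)-\mu(A')}(e^{\mu(A\cap A')}-1)$. It thus lies between $q^2\mu(A\cap A')$ and $\mu(A\cap A')$. Integrating over $t$ and $t'$, we get
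$$
q^2\chi(\x)\le\mathrm{Cov}\big(F(Z(\zero)),F(Z(\x))\big)\le\chi(\x),\qquad\chi(\x)=\int F(\phi(\zero))F(\phi(\x))\,\mu(\dd\phi).
$$
Consequently,
\begin{equation}\label{Eq_C0}
q^2C_0\le\sigma^2\le C_0,\qquad\mbox{where }C_0=\int_{\R^d}\chi(\x)\,\dd\x=\int b\,\dd\rho.
\end{equation}
So $C_0<\infty$. By continuity, $b(\phi)>0$ whenever $\phi(\zero)>u_0$, so that $C_0$ and $\sigma^2$ are positive. We also obtain
\begin{equation}\label{Eq_Moments}
\int b_V^2\,\dd\mu\le C_0\lambda(V),\qquad k\rho(\ell>k)\le C_0,\qquad\lim_{k\to\infty}k\rho(\ell>k)=0.
\end{equation}

Let $Z_k^-$ be the maximum of the small storms, which is independent of $\Pi_k^+$. For a deterministic, locally bounded and measurable $g\ge0$, put
$$
H_k(V,g)=\int_V\big(F(Z_k^-\vee g)-m\big)\,\dd\x,\qquad H_k(V)=H_k(V,0).
$$
Then $S(V)=H_k(V,Z_k^+)$. We have $0\le F(Z\vee g)-F(Z_k^-\vee g)\le\sum_{\phi\in\Pi_k^+}F(\phi)$. Therefore the definition of $G$ and \eqref{Eq_Campbell} give
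\begin{equation}\label{Eq_Mean}
0\le\ell_V(g)-\E[H_k(V,g)]\le\lambda(V)\rho(\ell>k).
\end{equation}

Only the small storms reaching $u_0$ on $V$ affect $H_k(V,g)$. They have finite intensity, so Lemma \ref{Lem_Poisson} applies. Adding such a storm changes $H_k(V,g)$ by at most $b_V(\phi)\le k/q$. By \eqref{Eq_Bennett} and \eqref{Eq_Moments}, for $\theta\in\R$,
\begin{equation}\label{Eq_Laplace}
\Lambda_{H_k(V,g)}(\theta/k)\le C_\theta\,\lambda(V)/k^2.
\end{equation}
Here and below, $C_\theta$ does not depend on $V$, $g$ or $k$. Markov's inequality with $\theta=\pm1$, combined with \eqref{Eq_Moments} and \eqref{Eq_Mean}, proves (iii).

Adding a small storm changes $H_k(V,g)-H_k(V)=\int_V(F(g)-F(Z_k^-))_+\,\dd\x$ by at most $\Delta(\phi)=\int_VF(g)\wedge F(\phi)\,\dd\x$. This is bounded both by $b(\phi)$ and by $\int_VF(g)\Ind_{\{\phi\ge u_0\}}\,\dd\x$. Using stationarity and then \eqref{Eq_Homogeneity}, we find
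$$
\int\Delta^2\,\dd\mu\le b_V(g)\int\Ind_{\{\phi(\zero)\ge u_0\}}b(\phi)\,\mu(\dd\phi)\le b_V(g)\int\frac{F(2\phi(\zero))\,b(2\phi)}{F(2u_0)}\,\mu(\dd\phi)=\frac{2C_0b_V(g)}{F(2u_0)}.
$$
Hence \eqref{Eq_Bennett} yields
\begin{equation}\label{Eq_Background}
\Lambda_{H_k(V,g)-H_k(V)}(\theta/k)\le C_\theta\,\ell_V(g)/k^2.
\end{equation}

\medskip
\noindent\textbf{Part 2: Study of the small storms}

\medskip
Put $a_n=s_n^2/v_n=s_n/k_n=v_n/k_n^2$. Both $a_n$ and $k_n$ tend to infinity. Fix $\theta\ne0$ and let $t_n=\theta/k_n$. We prove that
\begin{equation}\label{Eq_Small}
a_n^{-1}\Lambda_{H_{k_n}(V_n)}(t_n)\to\sigma^2\theta^2/2.
\end{equation}

First consider a fixed cube $Q=[0,L)^d$. Let $A=\sum_{\phi\in\Pi}b_Q(\phi)$, which is square integrable by \eqref{Eq_Moments}, and let $A_n$ be the same sum restricted to $\ell(\phi)\le k_n$. The variable $X_n=H_{k_n}(Q)-\E[H_{k_n}(Q)]$ satisfies $|X_n|\le A_n+\E A$. The storms with $b_Q>0$ are finite in number and, by \eqref{Eq_Campbell}, have finite size almost surely. Therefore $X_n\to S(Q)$ and $A_n\to A$ in $L^2$.

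For $j=0,1,2$, we have $\E[A_n^je^{|t_n|A_n}]\to\E[A^j]$. Indeed, these expectations equal $e^{c_0}$, $e^{c_0}c_1$ and $e^{c_0}(c_1^2+c_2)$, where
$$
c_0=\int_{\ell\le k_n}(e^{|t_n|b_Q}-1)\,\dd\mu,\qquad c_j=\int_{\ell\le k_n}b_Q^je^{|t_n|b_Q}\,\dd\mu\quad(j=1,2),
$$
and dominated convergence applies because $|t_n|b_Q\le|\theta|/q$ on $\{\ell\le k_n\}$. It follows that $\E[X_n^2(e^{|t_nX_n|}-1)]\to0$. Since $|e^x-1-x-x^2/2|\le x^2(e^{|x|}-1)$, we conclude that
\begin{equation}\label{Eq_Cube}
t_n^{-2}\Lambda_{H_{k_n}(Q)}(t_n)\to\mathrm{Var}(S(Q))/2.
\end{equation}

Now tile $\R^d$ with translates $Q_j$ of $Q$. By the Van Hove property, the number of tiles contained in $V_n$ and the number of tiles meeting $V_n$ are both equivalent to $v_n/L^d$. Apply \eqref{Eq_Decoupling} with $H_j=H_{k_n}(Q_j\cap V_n)$ and $\Delta_j=b_{Q_j\cap V_n}$. As $Z_k^-$ is stationary, \eqref{Eq_Cube} describes each tile contained in $V_n$. By \eqref{Eq_Laplace}, the other tiles contribute $o(t_n^2v_n)$ in total. Thus
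$$
\limsup_n\left|\frac{\Lambda_{H_{k_n}(V_n)}(t_n)}{t_n^2v_n}-\frac{\mathrm{Var}(S(Q))}{2L^d}\right|\le\frac{e^{|\theta|/q}}{2L^d}\int_Q\int_{\R^d\setminus Q}\chi(\y-\x)\,\dd\y\,\dd\x.
$$
As $L\to\infty$, the integrability of $\chi$ implies that the right-hand side tends to $0$ and that $\mathrm{Var}(S(Q))/L^d\to\sigma^2$. This proves \eqref{Eq_Small}.

\medskip
\noindent\textbf{Part 3: Proof of (ii) and of the upper bound in (i)}

\medskip
Let $g_n$ be deterministic with $\ell_{V_n}(g_n)=O(s_n)$. The right-hand side of \eqref{Eq_Background} is then $o(a_n)$. For conjugate exponents $r$ and $r'$, H\"older's inequality gives $\Lambda_{X+X'}(t)\le\Lambda_X(rt)/r+\Lambda_{X'}(r't)/r'$. Using it in both directions and letting $r\downarrow1$, we see that \eqref{Eq_Small} also holds for $H_{k_n}(V_n,g_n)$. By \eqref{Eq_Moments} and \eqref{Eq_Mean}, this variable has mean $\ell_{V_n}(g_n)+o(s_n)$. By the G\"artner-Ellis theorem, the laws of
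\begin{equation}\label{Eq_MDP}
\big(H_{k_n}(V_n,g_n)-\ell_{V_n}(g_n)\big)/s_n
\end{equation}
satisfy the LDP with speed $a_n$ and rate $x^2/(2\sigma^2)$.

We have $0\le S(V_n)-H_{k_n}(V_n)\le\sum_{\phi\in\Pi_{k_n}^+}b_{V_n}(\phi)$. The last sum is independent of $H_{k_n}(V_n)$ and has mean $v_n\rho(\ell>k_n)=o(s_n)$. Hence, for each $\eps>0$,
$$
(1-o(1))\,\Prob\big(H_{k_n}(V_n)<-(1+\eps)s_n\big)\le\Prob(S(V_n)<-s_n)\le\Prob\big(H_{k_n}(V_n)<-s_n\big).
$$
Point (ii) follows from the LDP for \eqref{Eq_MDP} with $g_n=0$.

Fix $\eps\in(0,1)$. We claim that, for all large $n$ and all $g$ simultaneously,
\begin{equation}\label{Eq_Sandwich}
\begin{split}
(1-\eps)\,\Prob\big(N_n+\ell_{V_n}(g)>(1+\eps)s_n\big)&\le\Prob\big(H_{k_n}(V_n,g)>s_n\big)\\
&\le(1+\eps)\,\Prob\big(N_n+\ell_{V_n}(g)>(1-\eps)s_n\big).
\end{split}
\end{equation}
Otherwise, \eqref{Eq_Sandwich} fails along a subsequence for functions $g_n$ with $\ell_{V_n}(g_n)/s_n\to w\in[0,\infty]$. If $w<1$, the logarithms of the three probabilities, multiplied by $-2\sigma^2/a_n$, converge to
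$$
(1+\eps-w)^2>(1-w)^2>(1-\eps-w)_+^2,
$$
so \eqref{Eq_Sandwich} holds eventually. If $w\ge1$, the third probability tends to one, so the upper bound holds eventually. If $w=1$, the second probability is $e^{-o(a_n)}$ while the first one decays exponentially in $a_n$. If $w>1$, the second probability tends to one. (When $w=\infty$, first decrease $g_n$ by setting it to zero on part of $V_n$, so that $w=2$.) Each case gives a contradiction, which proves the claim.

We apply \eqref{Eq_Sandwich} conditionally on $\Pi_{k_n}^+$, with $g=Z_{k_n}^+$. Since $\ell_{V_n}(Z_{k_n}^+)\le T_{k_n}(V_n)$, the upper bound in (i) follows. We also obtain
\begin{equation}\label{Eq_Lower}
\Prob(S(V_n)>s_n)\ge(1-\eps)\,\Prob\big(N_n+\ell_{V_n}(Z_{k_n}^+)>(1+\eps)s_n\big).
\end{equation}

\medskip
\noindent\textbf{Part 4: Proof of the lower bound in (i)}

\medskip
Let $\eps<1/4$ and $\delta=\eps^2/4$. We transform the storms independently of each other and of $N_n$. The storm $\phi_i$ is kept ($\xi_i=1$) with probability $1/(1+\delta)$ and deleted ($\xi_i=0$) otherwise. If kept, it is replaced with $(1+\delta)\phi_i(\cdot-\h_i)$, where $\h_i$ is uniform on $B(r_n)$. By \eqref{Eq_Homogeneity} and stationarity, the resulting process $\hat\Pi$ has the same law as $\Pi$. Moreover, the image of a large storm is large. Let $\hat Z^+$ be the maximum of the large storms of $\hat\Pi$.

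Condition on $\Pi$ and put $\tau=T_{k_n}(V_n')\wedge2s_n$. Finitely many large storms $\phi_i$ reach $u_0$ on $V_n'$. As $G$ is non-decreasing and vanishes on $[0,u_0)$, we can choose measurable sets $E_i\subset V_n'\cap\{\phi_i\ge u_0\}$ such that
$$
\sum_i\int_{E_i}G((1+\delta)\phi_i(\x))\,\dd\x=\tau.
$$
The integrands are at least $G_0=G((1+\delta)u_0)>0$, so $\sum_i\lambda(E_i)\le2s_n/G_0$. The sets $E_i+\h_i$ are contained in $V_n$. Keeping only the points covered by exactly one of them, we get $\ell_{V_n}(\hat Z^+)\ge\Theta$, where
$$
\Theta=\sum_i\xi_i\int_{E_i}G((1+\delta)\phi_i(\x))\,\Ind_{\{\x+\h_i\notin\bigcup_{j\ne i}(E_j+\h_j)\}}\,\dd\x\le\tau.
$$
For $j\ne i$, we have $\Prob(\x+\h_i\in E_j+\h_j\mid\Pi)\le\lambda(E_j)/\lambda(B(r_n))$. As $r_n^d\gg s_n$, it follows that, for $n$ larger than a deterministic index,
$$
\E[\tau-\Theta\mid\Pi]\le2s_n\left(\delta+\frac{2s_n}{G_0\lambda(B(r_n))}\right)\le\eps^2s_n.
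$$
By Markov's inequality, $\Prob(\ell_{V_n}(\hat Z^+)\ge\tau-\eps s_n\mid\Pi)\ge1-\eps$. Since $\hat Z^+$ has the law of $Z_{k_n}^+$,
\begin{align*}
\Prob\big(N_n+\ell_{V_n}(Z_{k_n}^+)>(1+\eps)s_n\big)&\ge(1-\eps)\,\Prob\big(N_n+\tau>(1+2\eps)s_n\big)\\
&\ge(1-\eps)^2\,\Prob\big(N_n+T_{k_n}(V_n')>(1+2\eps)s_n\big).
\end{align*}
The last step uses $\Prob(N_n+2s_n>(1+2\eps)s_n)\to1$. Combining this with \eqref{Eq_Lower} and replacing $\eps$ with $\eps/4$ completes the proof.
\end{proof}

\subsection{For Corollary \ref{Cor_Gaussian}}

The next lemma adapts the classical truncation argument for stretched exponential variables \citep{Nagaev,BKLP}. For a given level $s$, let $T_k^\delta(V)$ be the sum defining $T_k(V)$ restricted to the storms with $\ell_V(\phi)\le\delta s$.

\begin{lemma}\label{Lem_Tail}
Assume \eqref{Eq_Tail} with $\beta\in(0,1]$. Let $V$, $k$ and $s$ vary so that $k\to\infty$, $s\to\infty$, $\lambda(V)\le s^2$ and $\lambda(V)/k=O(s)$. Then, for all fixed $\delta,w>0$,
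\begin{align}
\limsup s^{-\beta}\log\mu(\ell_V>\delta s)&\le-\kappa\delta^\beta,\label{Eq_T1}\\
\limsup s^{-\beta}\log\Prob(T_k^\delta(V)\ge ws)&\le-\kappa\delta^{\beta-1}w,\label{Eq_T2}\\
\limsup s^{-\beta}\log\Prob(T_k(V)\ge ws)&\le-\kappa w^\beta.\label{Eq_T3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Eq_Campbell}, $\mu(\ell_V>\delta s)\le\lambda(V)\rho(\ell>\delta s)/(\delta s)$, which gives \eqref{Eq_T1}. Let $0<\kappa'<\kappa$ and $t=\kappa'(\delta s)^{\beta-1}$. If $\ell_V\le\delta s$, then $t\ell_V\le\kappa'\ell^\beta$. Using $e^x-1\le xe^x$, \eqref{Eq_Campbell} and \eqref{Eq_Tail}, we get
$$
\log\E\big[e^{tT_k^\delta(V)}\big]\le t\lambda(V)\int_{\ell>k}e^{\kappa'\ell^\beta}\dd\rho=t\,o(\lambda(V)/k)=o(ts).
$$
Markov's inequality and $\kappa'\uparrow\kappa$ give \eqref{Eq_T2}. Taking $\delta=w$ in \eqref{Eq_T1} and \eqref{Eq_T2} gives \eqref{Eq_T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Gaussian}]
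We have $s_n^\beta\gg s_n^2/v_n$. By \eqref{Eq_T3}, $-\log\Prob(T_{k_n}(V_n)\ge\eps s_n)\gg s_n^2/v_n$ for all $\eps>0$. The result follows from Theorem \ref{Th_General}(i) with $V_n'=\emptyset$.
\end{proof}

\subsection{For Theorem \ref{Th_BR}}

\begin{proof}
\textbf{Part 1: Large deviations of one storm}

\medskip
Let $\mathbb B$ be the separable Banach space of continuous functions $f$ such that $f/(1+\gamma)$ vanishes at infinity, with norm $\sup|f|/(1+\gamma)$. The field $W(R\,\cdot)$ has the law of $R^{\alpha/2}W$. Hence $\sum_{j\ge0}2^{-j\alpha}\E[\sup_{B(2^j)}|W|]<\infty$, and $W$ is a Gaussian element of $\mathbb B$, with Cameron-Martin space $\mathbb H$.

Each point of $\mathcal P=V\times\R\times\mathbb B$ defines a function $\psi$ through \eqref{Eq_Profile}. Along a convergent sequence in $\mathcal P$, these functions converge locally uniformly and are negative outside a fixed ball. By Fatou's lemma, $\Psi_D(\psi_1\vee\dots\vee\psi_j)$ is therefore upper semicontinuous on $\mathcal P^j$, for any measurable $D$.

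Taking $f=0$ and $h$ large shows that $\kappa<\infty$, and that $J_V(a)<\infty$ for $a$ as in (ii). In the definition of $\kappa$, the centre can be taken to be $\zero$. Profiles with centre $\zero$ and energy tending to $0$ converge in $\mathcal P$ to $-\gamma/2$, and $\Psi_{\R^d}(-\gamma/2)=0$. So $\kappa>0$ by semicontinuity. The map $\psi\mapsto r^\alpha\psi(\cdot/r)$ multiplies $\cE$ by $r^\alpha$ and $\Psi_{\R^d}$ by $r^{d+p\alpha}$. Thus
\begin{equation}\label{Eq_Scaling}
\inf\{\cE(\psi):\Psi_{\R^d}(\psi)\ge w\}=\kappa w^\beta,\qquad w>0.
\end{equation}
If $\beta\le1$, the subadditivity of $w^\beta$ gives $J_V(a)\ge\kappa a^\beta$.

For a positive function $\phi$, write $\phi^R=R^{-\alpha}\log\phi(R\,\cdot)$. Let $\rho_R$ be the image on $\mathcal P$ of the finite measure $\Ind_V(\z)\dd\z\otimes F(e^u)e^{-u}\dd u\otimes\Prob(W\in\cdot)$ under the map
$$
(\z,u,W)\mapsto\big(\z,R^{-\alpha}u,R^{-\alpha}W(R\,\cdot)\big).
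$$
By stationarity, for each $\z$, the measure $\mu$ is the image of $e^{-u}\dd u\otimes\Prob(W\in\cdot)$ under $(u,W)\mapsto\exp(u+(W-\gamma/2)(\cdot-R\z))$. Hence, for $\Phi\ge0$,
\begin{equation}\label{Eq_Palm}
\int b_{RV}(\phi)\,\Phi(\phi^R)\,\mu(\dd\phi)=R^d\int_{\mathcal P}\Phi(\psi)\,\dd\rho_R.
\end{equation}
The function $F(e^u)$ vanishes for $u<\log u_0$ and is of order $u^p$ at infinity. With Schilder's theorem, this shows that $(\rho_R)$ satisfies the LDP with speed $R^\alpha$ and rate $\cE$, extended by $\infty$ when $h<0$ or $f\notin\mathbb H$.

Fix $\delta\in(0,1)$. For all large $R$, all measurable $D$ and all positive $\phi$,
\begin{equation}\label{Eq_Comparison}
(1-\delta)\,\Psi_D(\phi^R-\delta)\le R^{-d-p\alpha}\ell_{RD}(\phi)\le(1+\delta)\,\Psi_D(\phi^R+\delta).
\end{equation}
Indeed, the lower bound follows from \eqref{Eq_Growth}. For the upper bound, $G(e^{R^\alpha x})$ vanishes when $x<-\delta/2$. Otherwise it is at most $G(e^{R^\alpha(x+\delta)})$, to which \eqref{Eq_Growth} applies.

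By \eqref{Eq_Campbell}, \eqref{Eq_Palm} and \eqref{Eq_Comparison},
$$
\lambda(V)\,\rho(\ell>R^{d+p\alpha})\le\rho_R\big((1+\delta)\Psi_{\R^d}(\psi+\delta)\ge1\big).
$$
The set on the right is closed, and $\cE\ge\kappa(1+\delta)^{-\beta}-\delta$ on it by \eqref{Eq_Scaling}. The LDP and $\delta\downarrow0$ show that \eqref{Eq_Tail} holds with the present $\kappa$ and $\beta$. In particular, $\sigma^2<\infty$ by \eqref{Eq_C0}, whose proof did not use the finiteness of $\sigma^2$. So Theorem \ref{Th_General} applies along any sequence $R\uparrow\infty$. If $\beta\ge1$, then \eqref{Eq_Tail} also holds with exponent $1$, and Corollary \ref{Cor_Gaussian} gives (iv).

Next, let $\psi$ be a profile with centre in $V$ and let $D$ be compact. On the set where $\psi+\delta<\phi^R<\psi+3\delta$ on $D\cup V$, we have $b_{RV}(\phi)=O(R^{d+p\alpha})$. The corresponding subset of $\mathcal P$ is open and contains $\psi+2\delta$. So \eqref{Eq_Palm} and the LDP give
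\begin{equation}\label{Eq_OneProfile}
\liminf_{R\to\infty}R^{-\alpha}\log\mu(\phi^R>\psi+\delta\mbox{ on }D)\ge-\cE(\psi)-2\delta.
\end{equation}
Let $1\ll w\ll R^{d+p\alpha}$. Take $\psi$ with centre $\zero$, $\Psi_{\R^d}(\psi)>1$ and energy close to $\kappa$, and let $D=\{\psi\ge0\}$. Use \eqref{Eq_Comparison} and \eqref{Eq_OneProfile} at the scale $r=w^{1/(d+p\alpha)}$, with $\delta$ small. Since $r\ll R$, we eventually have $rD\subset RV/2$. Therefore
\begin{equation}\label{Eq_OneStorm}
\liminf w^{-\beta}\log\Prob\big(\ell_{RV/2}(\phi)>w\mbox{ for some }\phi\in\Pi\big)\ge-\kappa.
\end{equation}

\medskip
\noindent\textbf{Part 2: Proof of (i)}

\medskip
The definition of $I_R$ gives $I_R(s)\to\infty$ and
\begin{equation}\label{Eq_IR}
x^\beta I_R(s)\le I_R(xs)\le x^2I_R(s),\qquad x\ge1.
\end{equation}
By passing to subsequences, we may assume that either $s\ll R^d$ or $\liminf s/R^d>0$.

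Assume first that $s\ll R^d$. We use Theorem \ref{Th_General}(i) with $k=v_R/s$ and the inner set $RV/2$, and write $N$ for the Gaussian variable. Let $1/\eps$ be a large integer. The event $\{N+T_k(RV)>(1-\eps)s\}$ is covered by $\{T_k(RV)\ge s\}$ and the events
$$
\{T_k(RV)\ge j\eps s,\ N>(1-(j+2)\eps)s\},\qquad0\le j<1/\eps.
$$
By independence and \eqref{Eq_T3}, each of these has probability at most $\exp(-(1-o(1))I_R((1-2\eps)s))$. With \eqref{Eq_IR}, this gives the required upper bound on the probability.

For the lower bound, let $w$ attain the minimum in $I_R(s)$. If $w\le\eps s$, we use the event $\{N>(1+\eps)s\}$. If $w>\eps s$, we require that $N>(1+\eps)(s-w)$ and that some storm satisfy $\ell_{RV/2}(\phi)>(1+\eps)w$. Such a storm is large, because $k\ll s$. In both cases, using \eqref{Eq_OneStorm} in the second,
$$
-\log\Prob\big(N+T_k(RV/2)>(1+\eps)s\big)\le(1+o(1))\left(\frac{1+\eps}{1-\eps}\right)^2I_R(s).
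$$
Letting $\eps\downarrow0$ settles this case.

Assume now that $\liminf s/R^d>0$. Then $s^2/v_R\gg s^\beta$, so $I_R(s)\sim\kappa s^\beta$. Take $k=s^{(1-\beta)/2}$. By Theorem \ref{Th_General}(iii), for every $\eps>0$ and large $R$,
\begin{equation}\label{Eq_Equivalence}
\Prob\big(|S(RV)-\ell_{RV}(Z_k^+)|>\eps s\ \big|\ \Pi_k^+\big)\le2\exp\big(-\eps s^{(1+\beta)/2}/2\big),
\end{equation}
which is negligible at speed $s^\beta$. Moreover, $\ell_{RV}(\phi)\le\ell_{RV}(Z_k^+)\le T_k(RV)$ for every large storm $\phi$. The asymptotics follow from \eqref{Eq_T3} and \eqref{Eq_OneStorm}.

Finally, let $s\gg R^{d/(2-\beta)}$, so that again $s^2/v_R\gg s^\beta$ and $I_R(s)\sim\kappa s^\beta$. The event that no storm satisfies $\ell_{RV}(\phi)>(1-\eps)s$ is determined by $\Pi_k^+$, and $T_k=T_k^{1-\eps}$ on it. The bounds \eqref{Eq_Sandwich} and \eqref{Eq_Equivalence} hold conditionally on $\Pi_k^+$. So, for any small $\delta>0$, the intersection of this event with $\{S(RV)>s\}$ has probability at most $2\Prob(T_k^{1-\eps}(RV)\ge(1-2\delta)s)$, up to a term negligible at speed $s^\beta$. By \eqref{Eq_T2}, the corresponding rate is at least $\kappa(1-\eps)^{\beta-1}(1-2\delta)$, which exceeds $\kappa$ for small $\delta$. This proves the last assertion of (i).

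\medskip
\noindent\textbf{Part 3: Proof of (ii)}

\medskip
Here $s^\beta=a^\beta R^\alpha$. We keep $k=s^{(1-\beta)/2}$, so that \eqref{Eq_Equivalence} holds. Let $J_V(a-)$ and $J_V(a+)$ be the one-sided limits of the non-decreasing function $J_V$.

For the lower bound, take profiles with centres in $V$ and $\Psi_V(\psi_1\vee\dots\vee\psi_j)>a$. We may assume that $\Psi_V(\psi_i)>0$ for all $i$. Split $\Pi$ into $j$ independent Poisson processes with intensity $\mu/j$, and require the $i$-th one to contain a storm with $\phi^R>\psi_i+\delta$ on $V$. By \eqref{Eq_Comparison}, these storms are large and, for small $\delta$ and $\eps$, they force $\ell_{RV}(Z_k^+)>(1+\eps)s$. By \eqref{Eq_OneProfile} and \eqref{Eq_Equivalence},
$$
\liminf R^{-\alpha}\log\Prob(S(RV)>s)\ge-J_V(a+).
$$

For the upper bound, fix $\eps\in(0,1/2)$ and $K>J_V(a)$. By \eqref{Eq_T2} and $\beta<1$, there is $\delta>0$ such that $\Prob(T_k^\delta(RV)\ge\eps s)\le e^{-KR^\alpha}$ for large $R$. Call a storm macroscopic if $\ell_{RV}(\phi)>\delta s$. The probability of having more than $j_0$ macroscopic storms is at most $\mu(\ell_{RV}>\delta s)^{j_0+1}$. By \eqref{Eq_T1}, this is also below $e^{-KR^\alpha}$ for a suitable fixed $j_0$. Outside these two events, $\ell_{RV}(Z_k^+)>(1-\eps)s$ implies that there are $j\le j_0$ distinct macroscopic storms with $\ell_{RV}(\phi_1\vee\dots\vee\phi_j)>(1-2\eps)s$.

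The $j$-tuples of distinct storms have mean measure $\mu^{\otimes j}$, and $b_{RV}\ge1$ for macroscopic storms. By \eqref{Eq_Palm} and \eqref{Eq_Comparison}, for any $\delta'\in(0,1)$ and large $R$, such a $j$-tuple exists with probability at most
$$
R^{dj}\rho_R^{\otimes j}\Big((1+\delta')\,\Psi_V\big((\psi_1\vee\dots\vee\psi_j)+\delta'\big)\ge(1-2\eps)a\Big).
$$
This set is closed, and the total energy on it is at least $J_V((1-2\eps)a/(1+\delta'))-j_0\delta'$. Apply the LDP and \eqref{Eq_Equivalence}, and let $\delta'\downarrow0$ and then $\eps\downarrow0$. This gives
$$
\limsup R^{-\alpha}\log\Prob(S(RV)>s)\le-J_V(a-).
$$

It remains to show that $J_V$ is continuous at $a$. Fix $a_1>a$, with $a_1<c\lambda(V)$ if $p=0$. Consider a family of profiles with centres in $V$, total energy at most $K$ and value $\Psi_V(\bigvee_i\psi_i)\in[a/2,a_1]$. It suffices to show that an additional energy $\delta>0$ can increase the value by a positive amount which does not depend on the family.

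If $p=0$, the set $U=\{\x\in V:\bigvee_i\psi_i(\x)<0\}$ has measure at least $\lambda(V)-a_1/c$. The profile $(\z,\delta,0)$ is non-negative on $\z+B(r)$, where $r=(2\delta/\eta)^{1/\alpha}$. The average of $\lambda(U\cap(\z+B(r)))$ over $\z\in V$ is at least
$$
\frac{\lambda(U)}{\lambda(V)}\min_{\x\in V}\lambda\big(V\cap(\x+B(r))\big),
$$
and the minimum is positive. So it is enough to add this profile with a suitable centre.

If $p>0$, partition $V$ into sets $D_i$ on which $\psi_i$ is maximal, and put $w_i=\Psi_{D_i}(\psi_i)$. By \eqref{Eq_Scaling},
$$
K\ge\kappa\sum_iw_i^\beta\ge\kappa\,(a/2)\,(\max_iw_i)^{\beta-1},
$$
so the largest $w_i$ is bounded away from zero. As $f\le\|f\|_{\mathbb H}\gamma^{1/2}$ for $f\in\mathbb H$, we have $\psi_i\le\cE(\psi_i)\le K$. Replacing this $\psi_i$ with $\psi_i+\delta$ thus increases the value by at least $((1+\delta/K)^p-1)w_i$. This completes the proof of (ii).

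\medskip
\noindent\textbf{Part 4: Proof of (iii)}

\medskip
Let $h=(s/(cv_R))^{1/p}$, so that $h\gg R^\alpha$, and let $\eps\in(0,1)$. For large $R$, the event $\{S(RV)>s\}$ implies $\sup_{RV}Z>e^{(1-\eps)h}$. Covering $RV$ with unit cubes shows that this has probability $O(R^de^{-(1-\eps)h})$. Conversely, $S(RV)>s$ holds as soon as one storm exceeds $e^{(1+\eps)h}$ on the whole of $RV$. The set of such storms has $\mu$-measure $e^{-(1+\eps)h}\E[\inf_{RV}Y]$. By Jensen's inequality and scaling, $\E[\inf_{RV}Y]\ge e^{-O(R^\alpha)}$. The result follows.
\end{proof}

\subsection{For Proposition \ref{Prop_Constants}}

\begin{proof}
Let $\nu$ be a compactly supported probability measure. The function
$$
f_\nu(\x)=\mathrm{Cov}\Big(W(\x),\int W\dd\nu\Big)=\tfrac12\big(\gamma(\x)+\gamma*\nu(\zero)-\gamma*\nu(\x)\big)
$$
belongs to $\mathbb H$. It satisfies $\langle f,f_\nu\rangle_{\mathbb H}=\int f\,\dd\nu$ and $\|f_\nu\|_{\mathbb H}^2=\gamma*\nu(\zero)-\cM(\nu)/2$. Since $\langle f,f_\nu\rangle_{\mathbb H}\le(\|f\|_{\mathbb H}^2+\|f_\nu\|_{\mathbb H}^2)/2$, every profile with centre $\zero$ satisfies
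\begin{equation}\label{Eq_Duality}
\cE(\psi)\ge\int\psi\,\dd\nu+\cM(\nu)/4,
\end{equation}
with equality if $f=f_\nu$. By translation, \eqref{Eq_Duality} holds for any centre. The equality case shows that, for $t\in\R$,
\begin{equation}\label{Eq_Potential}
t-\tfrac12\gamma*\nu\quad\mbox{is a profile with energy }t-\cM(\nu)/4,
\end{equation}
provided that this function is non-negative somewhere. Any point where it is non-negative can serve as the centre.

\medskip
\noindent\textbf{Proof of (i).} By \eqref{Eq_Duality}, a profile which is non-negative on a compact set $A$ has energy at least $M(A)/4$. Conversely, let $\nu$ attain $M(A)$. Perturbing $\nu$ towards a Dirac mass shows that $\gamma*\nu\le M(A)$ on $A$. So \eqref{Eq_Potential} with $t=M(A)/2$ gives a profile with centre in $A$ and energy $M(A)/4$ which is non-negative on $A$. Since $\{\psi\ge0\}$ is compact for every profile, both formulas follow.

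\medskip
\noindent\textbf{Proof of (ii).} Let
$$
c_\alpha=\frac1{2\pi}\int_0^{2\pi}|1-e^{\mathrm i\theta}|^\alpha\dd\theta=\frac{\Gamma(1+\alpha)}{\Gamma(1+\alpha/2)^2}.
$$
If $\nu$ is uniform on a circle of radius $r$, then $\gamma*\nu=\cM(\nu)=\eta c_\alpha r^\alpha$ on this circle. As $\gamma$ is subharmonic, $\gamma*\nu\le\cM(\nu)$ inside. By \eqref{Eq_Potential}, some profile with centre in the disc and energy $\eta c_\alpha r^\alpha/4$ is non-negative on the disc. In view of (i) and of $J_V(a)\ge\kappa a^\beta$, it remains to prove that
\begin{equation}\label{Eq_Isoperimetric}
M(A)\ge\eta c_\alpha(\lambda(A)/\pi)^{\alpha/2}
\end{equation}
for every compact $A\subset\mathbb C$ of positive area.

Let $\nu$ attain $M=M(A)$, and let $\eps>0$. The compact set $\{\gamma*\nu\le M\}$ contains $A$, and its complement is connected by the maximum principle. By Hilbert's lemniscate theorem \citep[Theorem 5.5.8]{Ransford}, there are $r>0$ and a monic polynomial $P$ of degree $n$ such that
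$$
A\subset L=\{|P|\le r^n\}\subset\{\gamma*\nu<M+\eps\}.
$$
P\'olya's inequality gives $\lambda(L)\le\pi r^2$ \citep[Theorems 5.2.5 and 5.3.5]{Ransford}. For any probability measure $\nu'$ on $L$, the non-negativity of $\mathrm{Var}(\int W\dd\nu-\int W\dd\nu')$ gives
$$
\cM(\nu')\le2\int\gamma*\nu\,\dd\nu'-\cM(\nu)\le M+2\eps.
$$

Let $z_1(w),\dots,z_n(w)$ be the roots of $P(z)=w$, and put
$$
U(w)=|w|^{-\alpha/n}\,n^{-2}\sum_{i,j}|z_i(w)-z_j(w)|^\alpha,\qquad w\ne0.
$$
This function is continuous. Away from the finitely many critical values of $P$, it is locally a sum of powers of moduli of holomorphic functions. It is therefore subharmonic on $\mathbb C\setminus\{0\}$. As $w\to\infty$, the roots are asymptotic to the $n$-th roots of $w$, so
$$
U(w)\to c_{\alpha,n}=n^{-1}\sum_{j=1}^n|1-e^{2\pi\mathrm ij/n}|^\alpha.
$$
The maximum principle on $\{|w|\ge r^n\}\cup\{\infty\}$ provides $w$ with $|w|=r^n$ and $U(w)\ge c_{\alpha,n}$. The corresponding roots lie in $L$. Taking for $\nu'$ their empirical measure, we obtain $\eta c_{\alpha,n}r^\alpha\le M+2\eps$. Replacing $P$ with its powers leaves $L$ and $r$ unchanged and makes $c_{\alpha,n}$ tend to $c_\alpha$. As $\pi r^2\ge\lambda(A)$ and $\eps$ is arbitrary, \eqref{Eq_Isoperimetric} follows.

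\medskip
\noindent\textbf{Proof of (iii).} Let $\Psi_{\R^d}(\psi)\ge1$, and let $\nu$ be uniform on $A=\{\psi\ge0\}$. By \eqref{Eq_Duality},
$$
\cE(\psi)\ge\frac1{c\lambda(A)}+\frac{\cM(\nu)}4.
$$
Riesz's rearrangement inequality \citep[Theorem 3.7]{LL}, applied to the kernel $(K-\gamma)_+$ with $K$ large, shows that $\cM(\nu)$ does not increase when $A$ is replaced with a ball of the same volume. Conversely, let $\nu$ be uniform on a ball $A$, and take $t=1/(c\lambda(A))+\cM(\nu)/2$ in \eqref{Eq_Potential}. The resulting profile satisfies $c\int_A\psi\,\dd\x=1$ and attains the above bound. Therefore
$$
\kappa=\min_{r>0}\left\{\frac1{c\lambda(B(1))r^d}+\frac{\eta r^\alpha}4\,\E\|\mathbf U_1-\mathbf U_2\|^\alpha\right\},
$$
and computing this minimum gives the stated value.
\end{proof}

\subsection{For Corollary \ref{Cor_VaR}}

\begin{proof}
Let $s$ denote the maximum in the statement. It is the solution of $I_R(s)=t$. Since $1\ll t\ll R^\alpha$ and $\alpha<d+p\alpha$, we have $R^{d/2}\ll s\ll R^{d+p\alpha}$. Theorem \ref{Th_BR}(i) and \eqref{Eq_IR} show that, for all $\eps\in(0,1)$ and large $R$,
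$$
\Prob\big(S(RV)>(1+\eps)s\big)<e^{-t}<\Prob\big(S(RV)>(1-\eps)s\big).
$$
Hence $\mathrm{VaR}_R(t)\sim s$. The ratio of $s$ to $\sigma(2v_Rt)^{1/2}$ is a continuous non-decreasing function of $t/t_R^*$ alone. By Remark \ref{Rk_Threshold}, it equals one exactly when $t\le t_R^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adler et~al.(2014)]{AMS}
Adler, R.~J., Moldavskaya, E., and Samorodnitsky, G. (2014). On the existence of paths between points in high level excursion sets of Gaussian random fields. \emph{Ann. Probab.}, 42:1020--1053.

\bibitem[Bj\"orck(1956)]{Bjorck}
Bj\"orck, G. (1956). Distributions of positive mass, which maximize a certain generalized energy integral. \emph{Ark. Mat.}, 3:255--269.

\bibitem[Brosset et~al.(2020)]{BKLP}
Brosset, F., Klein, T., Lagnoux, A., and Petit, P. (2020). Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.

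\bibitem[Clark and Laugesen(2024)]{CL}
Clark, C. and Laugesen, R.~S. (2024). Maximizing Riesz capacity ratios: conjectures and theorems. Preprint.

\bibitem[de~Haan(1984)]{deHaan}
de~Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.}, 12:1194--1204.

\bibitem[D\k{e}bicki et~al.(2026)]{DHN}
D\k{e}bicki, K., Hashorva, E., and Novikov, S. (2026). Expected infimum and persistence probabilities of log-normal stationary Brown-Resnick processes. arXiv:2609.12321.

\bibitem[Dembo and Zeitouni(1998)]{DZ}
Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition.

\bibitem[Deuschel and Stroock(1989)]{DS}
Deuschel, J.-D. and Stroock, D.~W. (1989). \emph{Large Deviations}. Academic Press.

\bibitem[Dombry and Eyi-Minko(2012)]{DE}
Dombry, C. and Eyi-Minko, F. (2012). Strong mixing properties of max-infinitely divisible random fields. \emph{Stochastic Process. Appl.}, 122:3790--3811.

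\bibitem[Eichelsbacher et~al.(2015)]{ERS}
Eichelsbacher, P., Rai\v{c}, M., and Schreiber, T. (2015). Moderate deviations for stabilizing functionals in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:89--128.

\bibitem[Gieringer and Last(2018)]{GL}
Gieringer, F. and Last, G. (2018). Concentration inequalities for measures of a Boolean model. \emph{ALEA}, 15:151--166.

\bibitem[Gin\'e et~al.(1990)]{GHV}
Gin\'e, E., Hahn, M.~G., and Vatan, P. (1990). Max-infinitely divisible and max-stable sample continuous processes. \emph{Probab. Theory Related Fields}, 87:139--165.

\bibitem[Heinrich(2005)]{Heinrich}
Heinrich, L. (2005). Large deviations of the empirical volume fraction for stationary Poisson grain models. \emph{Ann. Appl. Probab.}, 15:392--420.

\bibitem[Houdr\'e et~al.(1998)]{HPS}
Houdr\'e, C., P\'erez-Abreu, V., and Surgailis, D. (1998). Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.}, 4:651--668.

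\bibitem[Kabluchko et~al.(2009)]{KSH}
Kabluchko, Z., Schlather, M., and de~Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37:2042--2065.

\bibitem[Koch(2017)]{Koch17}
Koch, E. (2017). Spatial risk measures and applications to max-stable processes. \emph{Extremes}, 20:635--670.

\bibitem[Koch(2019)]{Koch19}
Koch, E. (2019). Spatial risk measures and rate of spatial diversification. \emph{Risks}, 7:52.

\bibitem[Koch et~al.(2019)]{KDR}
Koch, E., Dombry, C., and Robert, C.~Y. (2019). A central limit theorem for functions of stationary max-stable random fields on $\R^d$. \emph{Stochastic Process. Appl.}, 129:3406--3430. arXiv:1801.07152.

\bibitem[Lieb and Loss(2001)]{LL}
Lieb, E.~H. and Loss, M. (2001). \emph{Analysis}. American Mathematical Society, 2nd edition.

\bibitem[Merlev\`ede et~al.(2011)]{MPR}
Merlev\`ede, F., Peligrad, M., and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab. Theory Related Fields}, 151:435--474.

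\bibitem[Mikosch and Rodionov(2021)]{MR}
Mikosch, T. and Rodionov, I. (2021). Precise large deviations for dependent subexponential variables. \emph{Bernoulli}, 27:1319--1347.

\bibitem[Mikosch and Wintenberger(2013)]{MW}
Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for dependent regularly varying sequences. \emph{Probab. Theory Related Fields}, 156:851--887.

\bibitem[Nagaev(1969)]{Nagaev}
Nagaev, A.~V. (1969). Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II. \emph{Theory Probab. Appl.}, 14:51--64 and 193--208.

\bibitem[Newman(1980)]{Newman}
Newman, C.~M. (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.}, 74:119--128.

\bibitem[Ransford(1995)]{Ransford}
Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.

\bibitem[Smith(1990)]{Smith}
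Smith, R.~L. (1990). Max-stable processes and spatial extremes. Unpublished manuscript, University of Surrey.

\bibitem[Wu(2000)]{Wu}
Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields}, 118:427--438.

\end{thebibliography}

\end{document}
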